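\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\one}{\mathbf{1}}

\title{Hyperbolic surfaces need not be approximable by graphs,\\ even with sublinear error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a complete hyperbolic surface $\Sigma$, which is a regular cover of a closed surface of genus two, with the following property. If $G$ is a metric graph with bounded degrees and with edge lengths between two positive constants, and $\psi:V(G)\to\Sigma$ is a quasi-isometry, then
\[
\limsup_{d_G(u,v)\to\infty}
\frac{|d_G(u,v)-d_\Sigma(\psi(u),\psi(v))|}{d_G(u,v)}>0.
\]
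In particular, no such graph is at finite Gromov--Hausdorff distance from $\Sigma$. So the approximation problem of Burago and Ivanov has a negative answer already for periodic surfaces of constant curvature, and the answer stays negative when bounded error is relaxed to sublinear error. Both the dimension and the linear order of the error are best possible.

We also show that without the bound on degrees, bounded error is attainable by a triangulation in every dimension $n\ge3$. Every complete Riemannian $n$-manifold has a triangulation in which the graph distance and the Riemannian distance between any two vertices differ by at most $15$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{metric graph} is a connected graph whose edges are given positive lengths. It is \emph{uniform} if its degrees are bounded and its edge lengths lie between two positive constants. Following Burago and Ivanov~\cite{BI}, a metric space is \emph{approximable} if it is at finite Gromov--Hausdorff distance from a uniform graph. Equivalently, some uniform graph reproduces its distances up to a bounded additive error.

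Burago and Ivanov~\cite{BI} proved that the Euclidean plane is approximable, and that so is every Gromov hyperbolic geodesic space of bounded geometry. They left open whether the same is true of every complete Riemannian manifold of bounded geometry, that is, with bounded curvature and with injectivity radius bounded away from zero. For a recent discussion of the problem of deciding which manifolds are approximable, see Pach and Tardos~\cite{PT}.

It is natural to ask for less, namely that the error be sublinear in the distance. For instance, Radin and Sadun~\cite{RS} showed that the graph of the pinwheel tiling achieves this for the Euclidean plane. If we ask for slightly less again, then there is no obstruction at all. In a complete manifold $M$ of bounded geometry, take a maximal $1$-separated set and join each two of its points at distance at most $R+2$ by an edge whose length is their distance. The resulting graph $G$ is uniform, and cutting geodesics into pieces of length $R$ shows that $d_M\le d_G\le(1+2/R)d_M$ on its vertices.

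We prove that this elementary construction cannot be improved in general: the error can be forced to grow linearly.

\begin{theorem}\label{thm:main}
There is a complete hyperbolic surface $\Sigma$, which is a regular cover of a closed hyperbolic surface of genus two, with the following property. For every uniform graph $G$ and every quasi-isometry $\psi:V(G)\to\Sigma$, there exists $\delta>0$ such that
\[
|d_G(u,v)-d_\Sigma(\psi(u),\psi(v))|\ge\delta\,d_G(u,v)
\]
for pairs of vertices $u,v$ with $d_G(u,v)$ arbitrarily large.
\end{theorem}

The graph $G$ does not have to be drawn on $\Sigma$ or to have any symmetry, and its edges may be shorter than the distances between the images of their ends.

The surface $\Sigma$ is \emph{periodic}, meaning that a discrete group of isometries acts on it freely with compact quotient. It therefore has bounded geometry. Taking a product with a flat torus changes distances by a bounded amount, so we obtain the following.

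\begin{corollary}\label{cor:all}
For every $n\ge2$, there is a complete periodic Riemannian $n$-manifold that is not approximable, even if a sublinear error is allowed.
\end{corollary}

Note that $\Sigma$ lies between two approximable spaces. Its universal cover is approximable by~\cite{BI}, and the closed surface that it covers is approximable because it is bounded. The surface $\Sigma$ has infinite genus, and we do not know whether every complete Riemannian plane of bounded geometry is approximable.

\medskip

We next consider what happens when the degrees are only required to be finite. One may then hope for the graph to have unit edge lengths and to be the $1$-skeleton of a triangulation. Bowditch~\cite{Bow} proved that manifolds of bounded geometry have triangulations that are quasi-isometric to them in this sense. Georgakopoulos asked whether every complete Riemannian surface does (see~\cite{Dav2}). Georgakopoulos and Vigolo~\cite{GV} proved this for surfaces with uniform nets, and Davies~\cite{Dav1} proved it for surfaces of bounded genus, but Davies~\cite{Dav2} also showed that it fails in general. We show that in higher dimensions the answer is always positive, with no multiplicative error and with an absolute additive constant. For a triangulation $T$, let $d_T$ be the distance in its $1$-skeleton when every edge has length~$1$.

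\begin{theorem}\label{thm:tri}
Every complete Riemannian manifold $M$ of dimension at least $3$ has a triangulation $T$ whose simplices have diameter at most $4$ in $M$, such that
\[
d_M(u,v)-10\le d_T(u,v)\le d_M(u,v)+15
\]
for all vertices $u,v$ of $T$.
\end{theorem}

By Corollary~\ref{cor:all}, the degrees of $T$ cannot in general be bounded, even when $M$ is periodic.

\medskip

The proof of Theorem~\ref{thm:main} is a rearrangement argument. The surface has exponentially many long geodesics running close to each of its points. In a uniform graph, the paths that follow these geodesics must share vertices. When two paths share a vertex, we may exchange their tails without changing their total length. On the surface, however, the same exchange changes the total distance between their ends by a definite amount. We find enough exchanges that increase this distance to accumulate a linear discrepancy.

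Several of the ingredients are classical. Exchanging tails goes back to the work of Morse~\cite{Mor} and Hedlund~\cite{Hed} on minimal geodesics, and the inequality that we use is of the Monge type familiar from optimal transport. The gain from one exchange is essentially a cross-ratio, as in Otal's work on marked length spectra~\cite{Ota}. Averaging over the vertical geodesics in a box of a lamplighter group is a device used by Eskin, Fisher and Whyte~\cite{EFW}. For Theorem~\ref{thm:tri} we contract trees of bounded diameter in a fine triangulation, as was done for surfaces in~\cite{Dav1,GV}. The freedom to add edges to triangulations in dimension at least three is also behind the neighbourly triangulations of Walkup~\cite{Wal} and Sarkaria~\cite{Sar}.

In Section~\ref{sec:pre} we give definitions and reduce Theorem~\ref{thm:main} to a statement about sublinear approximations (Theorem~\ref{thm:sub}). In Section~\ref{sec:surface} we construct $\Sigma$ and find a large family of geodesics in it. Section~\ref{sec:exchange} contains the exchange inequality, and in Section~\ref{sec:uniform} we use it to prove Theorem~\ref{thm:sub}. Theorem~\ref{thm:tri} is proved in Section~\ref{sec:tri}, which can be read independently.

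\section{Preliminaries}\label{sec:pre}

Manifolds are connected and, unless stated otherwise, have no boundary. Logarithms are natural. A map $\psi:X\to Y$ between metric spaces has \emph{coarsely dense} image if every point of $Y$ is within a bounded distance of $\psi(X)$. It is a \emph{quasi-isometry} if in addition there are $L\ge1$ and $C\ge0$ such that
\[
L^{-1}d_X(x,x')-C\le d_Y(\psi(x),\psi(x'))\le L\,d_X(x,x')+C
\]
for all $x,x'\in X$.

Let $G$ be a metric graph. We call a map $\psi:V(G)\to Y$ a \emph{sublinear approximation} if its image is coarsely dense and, for every $\varepsilon>0$, there is a constant $C$ such that
\begin{equation}\label{eq:sub}
|d_G(u,v)-d_Y(\psi(u),\psi(v))|\le\varepsilon\,d_G(u,v)+C
\qquad\text{for all }u,v\in V(G).
\end{equation}
Moving the values of $\psi$ by a bounded amount preserves this property. We shall prove the following for the surface $\Sigma$ constructed in the next section.

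\begin{theorem}\label{thm:sub}
No uniform graph $G$ admits a sublinear approximation $\psi:V(G)\to\Sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:sub}]
Suppose that no suitable $\delta$ exists for some $G$ and $\psi$. Then for each $\varepsilon>0$ there is an $r$ such that \eqref{eq:sub} holds with $C=0$ whenever $d_G(u,v)\ge r$. For the remaining pairs, the left side of \eqref{eq:sub} is bounded, because $\psi$ is a quasi-isometry. So $\psi$ is a sublinear approximation, contradicting Theorem~\ref{thm:sub}.
\end{proof}

We use the upper half-plane model of the hyperbolic plane $\HH$, with the usual action of $\mathrm{SL}_2(\mathbb R)$ and with base point $o=\sqrt{-1}$. For $w\in\mathrm{SL}_2(\mathbb R)$, write
\[
|w|=d_{\HH}(o,wo)=2\log\|w\|,
\]
where $\|w\|$ is the Euclidean operator norm.

Let $a$ and $b$ be the symmetric matrices with eigenvalues $e^{10}$ and $e^{-10}$ whose eigenvectors for $e^{10}$ make angles $\pi/8$ and $3\pi/8$, respectively, with the first coordinate axis. All entries of $a$ and $b$ are positive. Each acts on $\HH$ as a translation of length $20$ along an axis through $o$. A rotation matrix of angle $\pi/4$ turns $\HH$ about $o$ through a right angle, so the two axes are perpendicular.

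Let $F$ be the group generated by $a$ and $b$. A \emph{word} is a finite sequence of the letters $a^{\pm1},b^{\pm1}$, and we use the same symbol for a word and its product. A word is \emph{positive} if it uses only $a$ and $b$.

\begin{lemma}\label{lem:schottky}
The group $F$ is a Schottky group freely generated by $a$ and $b$. If the concatenation $uv$ of two words is reduced, then
\[
|u|+|v|-3\le|uv|\le|u|+|v|.
\]
In particular, a reduced word $w$ with $k$ letters satisfies $17k\le|w|\le20k$.
\end{lemma}

\begin{proof}
For a letter $s$, let $H_s$ be the closed half-plane of points that are at least as close to $so$ as to $o$. Then $s$ maps the complement of $H_{s^{-1}}$ onto the interior of $H_s$. The half-plane $H_s$ is at distance $10$ from $o$. So, seen from $o$, it lies within angle $\arccos(\tanh10)<\pi/12$ of the direction of $so$. Hence the four half-planes have disjoint closures, including at infinity, and points of two different half-planes subtend an angle of at least $\pi/3$ at $o$. This gives the first statement. By induction, it also shows that $wo\in H_s$ for every reduced word $w$ that starts with $s$.

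The upper bound on $|uv|$ is the triangle inequality. For the lower bound we may assume that $u$ and $v$ are non-empty. The words $u^{-1}$ and $v$ start with different letters, and $|uv|=d_{\HH}(u^{-1}o,vo)$. The hyperbolic law of cosines now gives
\[
e^{|uv|}\ge\cosh|uv|\ge\tfrac12\cosh|u|\cosh|v|\ge\tfrac18e^{|u|+|v|}.
\]
As $\log8<3$, the lemma follows.
\end{proof}

\section{The surface}\label{sec:surface}

Let $\Gamma$ be the lamplighter group. Its elements are the pairs $(f,i)$ where $f$ is a finite subset of $\mathbb Z$ and $i\in\mathbb Z$, and its product is
\[
(f,i)(f',i')=(f\mathbin{\triangle}(f'+i),\,i+i').
\]
We call $i$ the \emph{height} of $(f,i)$, and we think of $f$ as the set of lamps that are on. Let $w\mapsto\bar w$ be the surjective homomorphism $F\to\Gamma$ given by $\bar a=(\emptyset,1)$ and $\bar b=(\{0\},1)$, and let $F_0$ be its kernel.

Let $\mathcal C\subset\HH$ be the convex hull of the limit set of $F$. It contains the axes of $a$ and $b$, and so it contains $o$. Since $F$ is a Schottky group of rank two, $\mathcal C/F$ is a compact orientable hyperbolic surface with geodesic boundary and with Euler characteristic $-1$. Let $Y=\mathcal C/F_0$, and let $\Sigma$ be the double of $Y$ along its boundary. Then $\Sigma$ is a regular cover, with deck group $\Gamma$, of the double of $\mathcal C/F$. The latter is a closed hyperbolic surface of genus two. In particular, $\Sigma$ is complete.

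Folding $\Sigma$ onto $Y$ does not increase distances, so $Y$ is isometrically embedded in $\Sigma$. We identify $\Gamma$ with the orbit of the image of $o$. This orbit is coarsely dense in $\Sigma$, and we write $d$ for the restriction of $d_\Sigma$ to it. Since $\mathcal C$ is convex,
\begin{equation}\label{eq:dist}
d(g,h)=\min\{|w|:w\in F,\ g\bar w=h\}
\qquad\text{for all }g,h\in\Gamma.
\end{equation}

A starting element and a word determine a \emph{walk} in $\Gamma$, by multiplying on the right by one letter at a time. Every step changes the height by one. A step between heights $i$ and $i+1$, in either direction, is said to \emph{cross gap $i$}. Such a step switches lamp $i$ if its letter is $b^{\pm1}$, and otherwise it switches no lamp. An \emph{ascent} is a walk $g_0,\ldots,g_N$ that starts at height $0$ and whose word is positive.

We first show that a short walk between the ends of an ascent has to follow most of that ascent.

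\begin{lemma}\label{lem:follow}
Let $g_0,\ldots,g_N$ be an ascent, and let $W$ be a walk from $g_0$ to $g_N$ with exactly $k$ downward steps. Then $W$ has $N+2k$ steps, and it crosses all but at most $k$ of the gaps $0,\ldots,N-1$ exactly once. If it crosses gap $i$ exactly once, then it does so by the step from $g_i$ to $g_{i+1}$.
\end{lemma}

\begin{proof}
The walk has $N+k$ upward steps. It crosses each of the gaps $0,\ldots,N-1$, and a gap that is crossed more than once is crossed by a downward step. This proves the first two claims.

Suppose that gap $i$ is crossed only once. Before this crossing the walk stays at heights at most $i$, and afterwards it stays at heights at least $i+1$. So just before the crossing, the lamps $j\ge i$ are in their initial state and the lamps $j<i$ are in their final state. Just after it, lamp $i$ is also in its final state. These conditions describe $g_i$ and $g_{i+1}$.
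\end{proof}

It follows that ascents realise distances in $\Sigma$.

\begin{lemma}\label{lem:minimal}
If $g_0,\ldots,g_N$ is an ascent with word $w$, then $d(g_0,g_N)=|w|$.
\end{lemma}

\begin{proof}
Let $w'$ be a reduced word whose walk leads from $g_0$ to $g_N$, and suppose that this walk has $k$ downward steps. By \eqref{eq:dist}, it is enough to show that $|w'|\ge|w|$.

Let $j$ be the number of gaps among $0,\ldots,N-1$ that the walk crosses more than once, so $j\le k$. The other gaps among $0,\ldots,N-1$ form $r\le j+1$ maximal intervals. Let $w_1,\ldots,w_r$ be the corresponding subwords of $w$. Two consecutive gaps that are each crossed once are crossed by consecutive steps. So by Lemma~\ref{lem:follow}, the words $w_1,\ldots,w_r$ also occur as disjoint subwords of $w'$, and $w'$ has exactly $j+2k$ further letters. Treating each further letter as a separate piece, we have cut $w'$ into $r+j+2k\le4k+1$ pieces. By Lemma~\ref{lem:schottky},
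\[
|w'|\ge\sum_{t=1}^r|w_t|+20(j+2k)-12k
\ge\sum_{t=1}^r|w_t|+20j\ge|w|.\qedhere
\]
\end{proof}

\section{Exchanges}\label{sec:exchange}

In this section we measure the effect of exchanging the tails of two positive words. It is convenient to replace $|w|$ by a quantity for which the computation is exact. Let $\one=(1,1)^{\mathsf T}$, and for a positive word $w$ let
\[
\lambda(w)=2\log(\one^{\mathsf T}w\one).
\]
The entries of $w$ are non-negative, so $\|w\|\le\one^{\mathsf T}w\one\le2\|w\|$. Hence
\begin{equation}\label{eq:lambda}
|w|\le\lambda(w)\le|w|+2.
\end{equation}

Identify $t\in[0,1]$ with the ray through the vector $(t,1-t)^{\mathsf T}$. The matrices $a$ and $b$ then induce continuous injective maps $[0,1]\to(0,1)$. A ray in the closed positive quadrant makes an angle of at most $3\pi/8$ with the expanding eigenvector of $a$, and $a$ multiplies the tangent of this angle by $e^{-20}$. The same holds for $b$. So the two maps have disjoint images.

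Fix a positive integer $m$. By the previous paragraph, the $2^m$ compact intervals $I_p=p([0,1])$, for $p\in\{a,b\}^m$, are pairwise disjoint. Let $\eta_m>0$ be the least distance between two of them. Order $\{a,b\}^m$ by writing $p<p'$ if $I_p$ lies to the left of $I_{p'}$.

Let $u$ and $v$ be positive words with at least $m$ letters each. The \emph{type} of $(u,v)$ is the pair $(p,q)$, where $p$ consists of the last $m$ letters of $u$ in reverse order, and $q$ consists of the first $m$ letters of $v$. Two types $(p,q)$ and $(p',q')$ are \emph{opposed} if either $p<p'$ and $q>q'$, or $p>p'$ and $q<q'$. A set of types with no two opposed is a chain in the product order, so it has fewer than $2^{m+1}$ elements. This is a small proportion of all $4^m$ types.

\begin{lemma}\label{lem:exchange}
Let $\gamma_m=2\log(1+\eta_m^2)$. If $(u_1,v_1)$ and $(u_2,v_2)$ have opposed types, then
\[
\lambda(u_1v_2)+\lambda(u_2v_1)\ge\lambda(u_1v_1)+\lambda(u_2v_2)+\gamma_m.
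\]
\end{lemma}

\begin{proof}
Let $(p_i,q_i)$ be the type of $(u_i,v_i)$, and write
\[
\one^{\mathsf T}u_i=\alpha_i(s_i,1-s_i),
\qquad
v_i\one=\beta_i(t_i,1-t_i)^{\mathsf T},
\]
with $\alpha_i,\beta_i>0$. Then $t_i\in I_{q_i}$. As $a$ and $b$ are symmetric, transposing a word reverses it, and so $s_i\in I_{p_i}$. Since the types are opposed, $(s_1-s_2)(t_1-t_2)\le-\eta_m^2$.

Let $A_{ij}=s_it_j+(1-s_i)(1-t_j)$. Then $0<A_{ij}\le1$ and $\lambda(u_iv_j)=2\log(\alpha_i\beta_jA_{ij})$. By multiplicativity of the determinant,
\[
A_{11}A_{22}-A_{12}A_{21}=(s_1-s_2)(t_1-t_2).
\]
Therefore $A_{12}A_{21}\ge A_{11}A_{22}+\eta_m^2\ge(1+\eta_m^2)A_{11}A_{22}$. Multiplying by $\alpha_1\alpha_2\beta_1\beta_2$ and taking logarithms gives the lemma.
\end{proof}

\section{Uniform graphs}\label{sec:uniform}

Throughout this section we suppose, for a contradiction, that $G$ is a uniform graph and that $\psi:V(G)\to\Sigma$ is a sublinear approximation. Since $\Gamma$ is coarsely dense in $\Sigma$, we may assume that $\psi$ takes its values in $\Gamma$. Choose a constant $C_0$ and a map $\varphi:\Gamma\to V(G)$ such that $d(\psi(\varphi(g)),g)\le C_0$ for all $g\in\Gamma$.

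Taking $\varepsilon=1/2$ in \eqref{eq:sub} shows that $d_G(u,v)\le2d(\psi(u),\psi(v))+O(1)$. This has two consequences. First, together with \eqref{eq:sub}, it implies that for every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\begin{equation}\label{eq:phi}
|d_G(\varphi(g),\varphi(h))-d(g,h)|\le\varepsilon\,d(g,h)+C_\varepsilon
\qquad\text{for all }g,h\in\Gamma.
\end{equation}
Second, since balls of a given radius in $G$ contain boundedly many vertices, for every $\rho$ there is an integer $D(\rho)$ such that
\begin{equation}\label{eq:count}
\#\{v\in V(G):d(\psi(v),g)\le\rho\}\le D(\rho)
\qquad\text{for all }g\in\Gamma.
\end{equation}

We need to keep track of an ascent together with a walk in $G$ that follows it. A \emph{$\rho$-thread} consists of
\begin{itemize}
\item an ascent $g_0,\ldots,g_N$,
\item a walk $Q$ in $G$ from $\varphi(g_0)$ to $\varphi(g_N)$,
\item a set $I\subseteq\{0,\ldots,N-1\}$ of \emph{marked} heights, and
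\item for each $i\in I$, an occurrence on $Q$ of a vertex $x_i$ with $d(\psi(x_i),g_i)\le\rho$, such that these occurrences are in weakly increasing order along $Q$.
\end{itemize}
We call $x_i$ the \emph{mark} at height $i$. The \emph{length} of the thread is the sum of the edge lengths along $Q$, and its \emph{word} is the word of its ascent.

In the next lemma we use \eqref{eq:sub} and \eqref{eq:phi} only with $\varepsilon=1/100$. This matters because a much smaller $\varepsilon$ will later be chosen in terms of $\rho$.

\begin{lemma}\label{lem:thread}
There is a constant $\rho$ such that, for all sufficiently large $N$, every ascent $g_0,\ldots,g_N$ extends to a $\rho$-thread of length $d_G(\varphi(g_0),\varphi(g_N))$ with at least $4N/5$ marked heights.
\end{lemma}

\begin{proof}
Choose $C\ge C_0$ that is at least every edge length of $G$, and that serves as the additive constant in both \eqref{eq:sub} and \eqref{eq:phi} for $\varepsilon=1/100$. Let $Q$ be a shortest path in $G$ from $\varphi(g_0)$ to $\varphi(g_N)$, and let $\ell$ be its length. Then $\ell\le20.2N+C$. Cut $Q$ at vertices $z_0=\varphi(g_0),z_1,\ldots,z_t=\varphi(g_N)$ into subpaths of length at most $101C$, all but the last of which have length at least $100C$. So $t\le\ell/(100C)+1$.

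In the sequence
\[
g_0,\ \psi(z_0),\ \psi(z_1),\ \ldots,\ \psi(z_t),\ g_N,
\]
consecutive terms are at distance at most $104C$. For large $N$, the sum of these distances is at most
\[
2C+1.01\ell+Ct\le1.02\ell+3C\le21N.
\]
Join each two consecutive terms by the walk of a reduced word that attains the minimum in \eqref{eq:dist}, and let $W$ be the concatenation of these pieces. By Lemma~\ref{lem:schottky}, $W$ has at most $21N/17$ steps. So at most $2N/17<N/5$ of its steps are downward. Each piece has at most $104C/17$ steps, so all of its elements are within distance $\rho=123C$ of both of its ends.

Let $I$ be the set of $i\in\{0,\ldots,N-1\}$ such that $W$ crosses gap $i$ exactly once. By Lemma~\ref{lem:follow}, $I$ has at least $4N/5$ elements, and for each $i\in I$ the crossing starts at $g_i$. If this crossing belongs to the piece that starts at the term $\psi(z_j)$, then let $x_i=z_j$. If it belongs to the first piece, then let $x_i=z_0$. In both cases $d(\psi(x_i),g_i)\le\rho$. The gaps in $I$ are crossed in increasing order, so the marks occur in weakly increasing order along $Q$.
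\end{proof}

Suppose that two $\rho$-threads with $N$ steps both mark height $i$, and that they have the same element $g_i$ and the same mark $x_i$. We can then \emph{exchange} them at height $i$: we swap the parts of their ascents after $g_i$, the parts of their walks after $x_i$, and their marks at heights greater than $i$. The result is again a pair of $\rho$-threads, and the sum of their lengths is unchanged.

We are now ready to complete the proof.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $\rho$ be as in Lemma~\ref{lem:thread}, and let $D=D(\rho)$ be as in \eqref{eq:count}. Choose $m$ with $2^m\ge8D$, and let $\varepsilon=\gamma_m/(320m)$. Let $N\ge40m$ be large.

Consider all ascents with $N$ steps that start at an element $(f,0)$ with $f\subseteq\{0,\ldots,N-1\}$. There are $4^N$ of them. Extend each one to a $\rho$-thread by Lemma~\ref{lem:thread}. We will modify this family of $4^N$ threads by exchanges, counting threads with multiplicity.

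For $m\le i\le N-m$, the \emph{type} of a thread at height $i$ is the type of $(u,v)$, where $uv$ is its word and $u$ has $i$ letters. The \emph{label} of the thread at height $i$ records $g_i$, this type, and the mark $x_i$ if there is one. An ascent in our initial family is determined by $g_i$ and its word. There are $2^N$ choices for each of these, and all combinations occur. So initially,
\begin{equation}\label{eq:equi}
\text{exactly $2^{N-2m}$ threads have any given $g_i$ and type at height $i$.}
\end{equation}

Let $n_i$ be the number of threads in the initial family that mark height $i$. Then
\[
\sum_{i=m}^{N-m}n_i\ge4^N(4N/5-2m).
\]
So there is a set $J$, consisting of the members of $\{m,\ldots,N-m\}$ in one residue class modulo $m$, such that $\sum_{i\in J}n_i\ge4^N(4N/5-2m)/m$. As $J$ has at most $N/m$ elements and $N\ge40m$, we have
\begin{equation}\label{eq:many}
\sum_{i\in J}\bigl(n_i-\tfrac14\,4^N\bigr)\ge\frac{4^NN}{2m}.
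\end{equation}

We process the heights in $J$ in increasing order. An exchange at height $i$ simply swaps the labels of the two threads at each height that is at least $i+m$. Therefore, when we come to process a height $i\in J$, the multiset of labels at height $i$ is still the initial one. In particular, $n_i$ threads mark height $i$, and \eqref{eq:equi} still holds at this height.

Divide the threads that mark height $i$ into classes according to the pair $(g_i,x_i)$. By \eqref{eq:count}, there are at most $2^ND$ classes. In each class, choose a maximal collection of disjoint pairs of threads whose types at height $i$ are opposed. The unpaired threads of a class have fewer than $2^{m+1}$ distinct types. So by \eqref{eq:equi}, the number of threads that mark height $i$ and are left unpaired is at most
\[
2^ND\cdot2^{m+1}\cdot2^{N-2m}\le\tfrac14\,4^N.
\]
Exchange every chosen pair at height $i$. This makes at least $\frac12(n_i-\frac144^N)$ exchanges.

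Let $\Lambda_0$ and $\Lambda_1$ be the sums of $\lambda(w)$ over the words $w$ of the threads, before and after the whole process. By \eqref{eq:many}, we made at least $4^NN/(4m)$ exchanges. By Lemma~\ref{lem:exchange}, each of them increased the sum by at least $\gamma_m$. Hence
\begin{equation}\label{eq:gain}
\Lambda_1-\Lambda_0\ge4^N\,\frac{\gamma_mN}{4m}=4^N\cdot80\varepsilon N.
\end{equation}

On the other hand, the total length $\mathcal L$ of the threads never changed. By Lemma~\ref{lem:minimal}, the ends of an ascent with word $w$ are at distance $|w|\le20N$. The initial walks are shortest paths, so \eqref{eq:lambda} and \eqref{eq:phi} give
\[
\mathcal L\le\Lambda_0+4^N(20\varepsilon N+C_\varepsilon).
\]
Each final walk is at least as long as the distance in $G$ between its ends, so they also give
\[
\mathcal L\ge\Lambda_1-4^N(20\varepsilon N+C_\varepsilon+2).
\]
Combining these two inequalities with \eqref{eq:gain}, we obtain $40\varepsilon N\le2C_\varepsilon+2$. Since $\varepsilon$ does not depend on $N$, this is false for large $N$.
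\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Triangulations}\label{sec:tri}

It remains to prove Theorem~\ref{thm:tri}. A \emph{triangulation} of $M$ is a locally finite simplicial complex together with a homeomorphism onto $M$. Simplices are closed, and $K''$ denotes the second barycentric subdivision of a complex $K$. We use three standard facts from piecewise linear topology (see \cite{Whi} for the existence of triangulations, and \cite{RSa} for general position and regular neighbourhoods).
\begin{enumerate}
\item[(T1)] Every smooth manifold has a combinatorial triangulation, and this can be subdivided so that each simplex lies in a member of a given open cover.
\item[(T2)] A proper map from a locally finite graph to a piecewise linear manifold of dimension at least $3$, injective on vertices, can be approximated as closely as we like on each edge by a proper piecewise linear embedding with the same values on vertices. The image is a subcomplex of some subdivision.
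\item[(T3)] Let $R$ be a finite tree in the $1$-skeleton of a combinatorial manifold $K$ without boundary. The simplices of $K''$ that meet $R$, with their faces, form a ball. Its boundary consists of those of its simplices that are disjoint from $R$. Disjoint trees give disjoint balls.
\end{enumerate}
The assumption on the dimension is used only in (T2). By completeness, the closed balls $B(x,r)$ of $M$ are compact, and any two points of $M$ are joined by a minimising geodesic.

We begin by finding a forest whose contraction has the right distances at scale $4$.

\begin{lemma}\label{lem:forest}
Let $M$ be a complete Riemannian manifold of dimension at least $3$. Then there are a combinatorial triangulation $K$ of $M$, a set $X\subseteq V(K)$, and disjoint finite trees $(R_x:x\in X)$ in the $1$-skeleton of $K$ that cover $V(K)$, such that
\begin{itemize}
\item $x\in R_x$, and every simplex of $K$ that meets $R_x$ lies in $B(x,2)$, and
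\item the graph $H$ obtained from the $1$-skeleton of $K$ by contracting each $R_x$ to $x$ satisfies
\[
d_M(x,y)\le4d_H(x,y)\le d_M(x,y)+5\qquad\text{for all }x,y\in X.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $p\in M$ and let $\mu(z)=2^{-d_M(p,z)}/1000$. Apply (T1) to the cover by the open balls with centre $z$ and radius $\mu(z)/4$. This gives a triangulation $K_0$ in which every simplex containing a point $z$ has diameter at most $\mu(z)$. Let $X=V(K_0)$.

For $x\in X$, remove from $M$ all simplices of $K_0$ that are not contained in $B(x,2)$. Let $U_x$ be the component containing $x$ of the open set that remains. Call distinct $x,y\in X$ \emph{linked} if $U_x\cap U_y\ne\emptyset$. Each $x$ is linked to finitely many points. For each linked pair, choose a point $m_{xy}\in(U_x\cap U_y)\setminus X$, with distinct points for distinct pairs. Join $m_{xy}$ to $x$ by a path in $U_x$, and to $y$ by a path in $U_y$. By (T2), we may assume that these paths meet only at common ends and lie in the $1$-skeleton of a subdivision $K$ of $K_0$. Delete one of the two edges at each $m_{xy}$. What remains is a collection of disjoint trees $S_x\subset U_x$ with $x\in S_x$, and $S_x$ is joined to $S_y$ by an edge of $K$ whenever $x$ and $y$ are linked.

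We extend these trees to cover $V(K)$. Go through the simplices $\sigma$ of $K_0$ in order of dimension. Attach the uncovered vertices of $K$ in $\sigma$ one at a time, each by an edge of $K$ within $\sigma$ to a vertex that is already covered. This is possible because the subdivision of $\sigma$ is connected and contains a point of $X$. Let $R_x$ be the resulting tree that contains $S_x$.

By induction, every simplex $\tau$ of $K_0$ that contains a vertex of $R_x$ meets $S_x$. Indeed, a vertex attached while treating $\sigma$ lies in the interior of $\sigma$. So if it lies in $\tau$, then $\sigma$ is a face of $\tau$, and the vertex to which it was attached also lies in $\tau$. Since $S_x\subset U_x$, every such $\tau$ lies in $B(x,2)$. This proves the first bullet, and shows that $R_x$ is finite. It also shows that adjacent vertices of $H$ are at distance at most $4$ in $M$, and so $d_M\le4d_H$.

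For the other inequality, take distinct $x,y\in X$. Choose points $x=z_0,z_1,\ldots,z_t=y$ in order along a minimising geodesic, such that $d_M(z_i,z_{i+1})=4-4\delta_i$ where $\delta_i=16\mu(z_i)$, except that the last step may be shorter. Let $x_i$ be a vertex of a simplex of $K_0$ containing $z_i$, with $x_0=x$ and $x_t=y$.

We have $\mu\le\delta_i$ on $B(z_i,4)$. So the midpoint of the step from $z_i$ to $z_{i+1}$ is within distance $2-\delta_i$ of both $x_i$ and $x_{i+1}$. Minimising geodesics from $x_i$ and $x_{i+1}$ to this midpoint stay in $B(z_i,4)$, and therefore they lie in $U_{x_i}$ and $U_{x_{i+1}}$ respectively. Thus $x_i$ and $x_{i+1}$ are equal or linked, and $d_H(x,y)\le t$.

The points $z_0,\ldots,z_{t-1}$ are at least $1$ apart along a minimising geodesic. So for each integer $r\ge0$, at most $2r+3$ of them satisfy $r\le d_M(p,z_i)<r+1$. Hence
\[
\sum_{i<t}4\delta_i\le\frac{64}{1000}\sum_{r\ge0}(2r+3)2^{-r}=\frac{640}{1000}<1.
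\]
It follows that $d_M(x,y)\ge4(t-1)-1$, as required.
\end{proof}

Contracting the trees in $K$ itself need not give a simplicial complex. We therefore subdivide twice before contracting, which multiplies distances by exactly four.

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Take $K$, $X$, $(R_x)$ and $H$ from Lemma~\ref{lem:forest}. Let $B_x\subseteq B(x,2)$ be the ball around $R_x$ given by (T3). In $K''$, replace each $B_x$ by the cone over its boundary. Identify this cone with $B_x$ by a homeomorphism that fixes the boundary and sends the apex to the interior point $x$. We obtain a triangulation $T$ of $M$ whose simplices have diameter at most $4$. By (T3), the $1$-skeleton of $T$ is obtained from that of $K''$ by contracting each subdivided tree $R_x$ to $x$.

We claim that $d_T(x,y)=4d_H(x,y)$ for all $x,y\in X$. Every edge of $K$ becomes a path with four edges in $K''$, so $d_T(x,y)\le4d_H(x,y)$. For the converse, define a function $f$ on $V(K)$ by letting $f=d_H(x,x')$ on each tree $R_{x'}$. Then $f$ changes by at most $1$ along each edge. Extend $f$ to the barycentric subdivision by giving the barycentre of a simplex the average of the largest and smallest values of $f$ on its vertices. The extension changes by at most $1/2$ along each edge. Repeating this gives a function on $V(K'')$ that changes by at most $1/4$ along each edge and is constant on each subdivided tree. It descends to $V(T)$, and so $d_T(x,y)\ge4(f(y)-f(x))=4d_H(x,y)$. This proves the claim. Hence
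\[
d_M(x,y)\le d_T(x,y)\le d_M(x,y)+5\qquad\text{for all }x,y\in X.
\]

Every vertex of $K''$ lies in a simplex of $K$ and is within three edges of a vertex of that simplex. So for each vertex $u$ of $T$ there is some $x\in X$ with $d_T(u,x)\le3$ and $d_M(u,x)\le2$. Applying this to two vertices $u$ and $v$ gives
\[
d_M(u,v)-10\le d_T(u,v)\le d_M(u,v)+15.\qedhere
\]
\end{proof}

\end{document}
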